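\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\zcl}{zcl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\title{The higher topological complexity of subcomplexes of products of spheres: a pigeonhole proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gonz\'alez, Guti\'errez and Yuzvinsky computed the higher topological complexity of every subcomplex of a product of spheres, and showed that it equals the zero-divisors cup-length. We give a short proof, with no restriction on the dimensions of the spheres. Each local rule of our optimal motion planner punctures every sphere once and follows straight lines in the resulting stereographic charts. The local domains are explicit open sets, and they cover by the pigeonhole principle.
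\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer $s\geq2$. For a path connected space $X$, let $P_s(X)$ be the space of $s$-tuples $(f_1,\ldots,f_s)$ of paths $[0,1]\to X$ with $f_1(0)=\cdots=f_s(0)$, and consider the fibration
$$
\ev_s\colon P_s(X)\to X^s,\qquad \ev_s(f_1,\ldots,f_s)=(f_1(1),\ldots,f_s(1)).
$$
A continuous section of $\ev_s$ over an open subset of $X^s$ is a \emph{local rule}, and the open subset is its \emph{local domain}. A \emph{motion planner} is a family of local rules whose domains cover $X^s$. Rudyak's $s$-th topological complexity $\TC_s(X)$ is the least $N$ for which there is a motion planner with $N+1$ rules \cite{Ru}. A planner of that size is \emph{optimal}.

\begin{definition}
Let $R$ be a commutative ring with unit. A \emph{zero-divisor} is a class in $H^*(X^s;R)$ whose restriction to the diagonal is zero. We write $\zcl_s(H^*(X;R))$ for the largest number of factors in a nonzero product of zero-divisors.
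\end{definition}

\begin{proposition}\label{schwarz}
Every path connected space $X$ satisfies $\zcl_s(H^*(X;R))\leq\TC_s(X)$.
\end{proposition}

This standard estimate is a case of \cite[Theorem~4]{Sch}; see also \cite[Theorem~3.9]{BGRT}. Apart from the cohomology ring of a product of spheres, it is the only result we take from the literature.

\medskip
Let $k_1,\ldots,k_n$ be positive integers, put $[n]=\{1,\ldots,n\}$, and let $J_O\subseteq[n]$ be the set of those $i$ with $k_i$ odd. We regard $S^{k_i}$ as the unit sphere of $\mathbb{R}^{k_i+1}$, based at $e=(1,0,\ldots,0)$. The \emph{support} of a point $y$ of
$$
\mathbb{S}(k_1,\ldots,k_n)=S^{k_1}\times\cdots\times S^{k_n}
$$
is $\supp(y)=\{i\in[n]\mid y_i\neq e\}$. The points with a given support form one cell of the minimal product cell structure. The (nonempty) subcomplexes are therefore the spaces
$$
X=\{y\in\mathbb{S}(k_1,\ldots,k_n)\mid\supp(y)\in\mathcal{K}\},
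$$
where $\mathcal{K}$ is a nonempty family of subsets of $[n]$ that is closed under taking subsets. For such an $X$, set
\begin{equation}\label{norm}
\mathcal{N}^s(X)=\max_{J_1,\ldots,J_s\in\mathcal{K}}\Big(\sum_{j=1}^s|J_j|-|J_1\cap\cdots\cap J_s\cap J_O|\Big).
\end{equation}
Our aim is a short proof of the main result of Gonz\'alez, Guti\'errez and Yuzvinsky \cite[Theorems~1.3 and~4.1]{GGY}.

\begin{theorem}\label{main}
If $X$ is a subcomplex of $\,\mathbb{S}(k_1,\ldots,k_n)$ and $R$ has characteristic zero, for instance $R=\mathbb{Q}$, then
$$
\TC_s(X)=\zcl_s(H^*(X;R))=\mathcal{N}^s(X).
$$
\end{theorem}

For $s=2$, special cases go back to Yuzvinsky \cite{Yu} and to Cohen and Pruidze \cite{CP} (see the correction in \cite{revisited}). The difficult part is the upper bound for $\TC_s(X)$. In \cite{GGY}, the space $X^s$ is cut into strata indexed by $n$-tuples of partitions of $[s]$. An analysis of closures allows the strata to be grouped into Euclidean neighborhood retracts. These are subdivided again to make geodesic rules continuous, and the coordinates are given time delays so that the motion stays in $X$.

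Later work gives other approaches to parts of the theorem. Farber and Oprea \cite{FO} simplify the lower bound for right-angled Artin groups, and refer to \cite{GGY} for the upper bound. Aguilar-Guzm\'an, Gonz\'alez and Oprea \cite{AGO} treat a class of polyhedral products whose factors satisfy $\TC_s=s\cat$, which includes the case where all the $k_i$ are even. Aguilar-Guzm\'an and Gonz\'alez \cite{AG} treat, for $s=2$, a class whose factors are topological groups.

\medskip
The proof below uses no stratification, neighborhood retracts or time delays. It rests on two observations. First, once we are given a \emph{puncture}, that is, a point of a sphere different from $s$ prescribed points, we can continuously bring the prescribed points together without moving any that lie at $e$. Doing so in every factor never enlarges a support, so it preserves every subcomplex. Second, if the punctures of all the factors run around circles with a single common parameter, then at most $\mathcal{N}^s(X)$ values of the parameter, other than the initial one, produce a collision.

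Several ingredients have precedents. The cover is in the spirit of Singhof's covers of unitary groups by the matrices that omit a given eigenvalue \cite{Si}; see also \cite{GMP}, where the Cayley transform plays the role that stereographic projection plays here. Covering a product by counting the sets that miss each coordinate is a technique associated with Ostrand \cite{Os}. It is combined with base point preserving contractions in \cite{AGO} to bound the category of polyhedral products. From \cite{GGY} we keep the matrix notation, the idea of counting the different entries of a row (done there up to sign), and the choice of zero-divisors. Our contribution is the pair of Lemmas~\ref{cover} and~\ref{rule}.

\section{Optimal motion planners}\label{planners}

We view a point $x=(x_1,\ldots,x_s)\in X^s$ as an $n\times s$ matrix $(x_{ij})$. Its $j$-th column is $x_j\in X$, and the entries of its $i$-th row lie in $S^{k_i}$. Both bounds in Theorem~\ref{main} are proved one row at a time, so we first rewrite~(\ref{norm}) by rows. Given $J_1,\ldots,J_s\in\mathcal{K}$, put
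\begin{equation}\label{rows}
A_i=\{j\in[s]\mid i\in J_j\},\qquad
\nu_i=\begin{cases}
\min\{|A_i|,\,s-1\}, & k_i\text{ odd};\\
|A_i|, & k_i\text{ even}.
\end{cases}
\end{equation}
We have $\sum_i|A_i|=\sum_j|J_j|$. Moreover, $\nu_i=|A_i|-1$ for $i\in J_1\cap\cdots\cap J_s\cap J_O$, and $\nu_i=|A_i|$ for all other $i$. Hence
\begin{equation}\label{byrows}
\mathcal{N}^s(X)=\max_{J_1,\ldots,J_s\in\mathcal{K}}(\nu_1+\cdots+\nu_n).
\end{equation}

The circle already shows how the construction works.

\begin{example}
Let $X=S^1\subseteq\mathbb{C}$. For $z\in S^1-\{1\}$, let $U_z$ consist of the tuples $(x_1,\ldots,x_s)$ in which the point $zx_1$ does not appear. On $U_z$ we can plan motion inside the open arc $S^1-\{zx_1\}$. A tuple lies outside $U_z$ only if $z$ is one of $x_2/x_1,\ldots,x_s/x_1$. So any $s$ of the sets $U_z$ cover $X^s$, and $\TC_s(S^1)\leq s-1$.
\end{example}

\subsection{Local domains}

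Identify $\mathbb{R}^{k_i+1}$ with $\mathbb{C}^{(k_i+1)/2}$ if $k_i$ is odd, and with $\mathbb{C}\times\mathbb{R}^{k_i-1}$ if $k_i$ is even. For $x\in X^s$ and $z\in S^1\subseteq\mathbb{C}$, define $q_i(x,z)\in S^{k_i}$ by
$$
q_i(x,z)=\begin{cases}
z\,x_{i1}, & k_i\text{ odd};\\
(z,0,\ldots,0), & k_i\text{ even}.
\end{cases}
$$
This is continuous in $x$ and injective in $z$. Our local domains are the open sets
$$
U_z=\{x\in X^s\mid x_{ij}\neq q_i(x,z)\text{ for all }i\in[n],\ j\in[s]\},\qquad z\in S^1-\{1\}.
$$

\begin{lemma}\label{cover}
Each $x\in X^s$ lies outside $U_z$ for at most $\mathcal{N}^s(X)$ values of $z\in S^1-\{1\}$.
\end{lemma}

\begin{proof}
Take $J_j=\supp(x_j)$ in~(\ref{rows}), so that $A_i=\{j\mid x_{ij}\neq e\}$. Let $E_i=\{x_{i1},\ldots,x_{is}\}$ be the set of entries of the $i$-th row. By injectivity, the number of $z\neq1$ with $q_i(x,z)\in E_i$ is at most
$$
c_i=\big|E_i-\{q_i(x,1)\}\big|.
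$$
If $k_i$ is even, then $q_i(x,1)=e$, so $c_i\leq|A_i|=\nu_i$. If $k_i$ is odd, then $q_i(x,1)=x_{i1}\in E_i$ and $|E_i|\leq\min\{|A_i|+1,s\}$, so $c_i=|E_i|-1\leq\nu_i$. Thus the $n$ rows together exclude at most $\nu_1+\cdots+\nu_n\leq\mathcal{N}^s(X)$ values of $z$.
\end{proof}

\subsection{Local rules}

The rules come from a statement about a single sphere.

\begin{lemma}\label{rule}
To points $q,y_1,\ldots,y_s\in S^k$ with $q\notin\{y_1,\ldots,y_s\}$ one can assign paths $\gamma_1,\ldots,\gamma_s$ in $S^k$, depending continuously on $(q,y_1,\ldots,y_s)$, so that
\begin{itemize}
\item[(a)] $\gamma_1(0)=\cdots=\gamma_s(0)$, and $\gamma_j(1)=y_j$ for all $j$;
\item[(b)] $\gamma_j$ is constant whenever $y_j=e$.
\end{itemize}
\end{lemma}

\begin{proof}
We first choose the common initial point. Put
$$
\delta=\min_j\|y_j-e\|,\qquad v=\|q-e\|\,e-\delta\,q\in\mathbb{R}^{k+1}.
$$
We claim that $v\neq\lambda q$ for every $\lambda\geq0$. Otherwise $\|q-e\|\,e=(\lambda+\delta)\,q$. If $q\neq e$, this is impossible because distinct unit vectors span distinct rays. If $q=e$, it is impossible because the left side is zero, while $\delta=\min_j\|y_j-q\|>0$. Consequently
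$$
m=v/\|v\|
$$
is a well defined point of $S^k-\{q\}$, and it depends continuously on $(q,y_1,\ldots,y_s)$. If some $y_j$ equals $e$, then $\delta=0$ and so $m=e$.

Now use stereographic projection from $q$ in the form
$$
\pi_q(y)=\frac{y-q}{\|y-q\|^2},\qquad \pi_q^{-1}(w)=q+\frac{w}{\|w\|^2}.
$$
These formulas identify $S^k-\{q\}$ with the affine hyperplane $\{w\mid\langle w,q\rangle=-1/2\}$, and each is jointly continuous in $q$ and its argument. Since the hyperplane is convex, we may set
$$
\gamma_j(t)=\pi_q^{-1}\big((1-t)\,\pi_q(m)+t\,\pi_q(y_j)\big).
$$
This is continuous in $(t,q,y_1,\ldots,y_s)$ and runs from $m$ to $y_j$, which gives~(a). If $y_j=e$, then $m=y_j$, which gives~(b).
\end{proof}

\subsection{Proof of Theorem~\ref{main}: the upper bound}

Fix $z\in S^1-\{1\}$. For $x\in U_z$ and $i\in[n]$, apply Lemma~\ref{rule} to the points $q_i(x,z),x_{i1},\ldots,x_{is}$, and call the resulting paths $\gamma_{i1},\ldots,\gamma_{is}$. The paths
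$$
f_j=(\gamma_{1j},\ldots,\gamma_{nj})\colon[0,1]\to\mathbb{S}(k_1,\ldots,k_n),\qquad j\in[s],
$$
depend continuously on $x$. By~(a), they have a common initial point and $f_j(1)=x_j$. By~(b),
$$
\supp(f_j(t))\subseteq\supp(x_j)\in\mathcal{K}\qquad\text{for all }t\in[0,1],
$$
so $f_j$ is a path in $X$. Thus $x\mapsto(f_1,\ldots,f_s)$ is a local rule on $U_z$.

By Lemma~\ref{cover}, the sets $U_z$ for any $\mathcal{N}^s(X)+1$ distinct values of $z\neq1$ cover $X^s$. Therefore
\begin{equation}\label{upper}
\TC_s(X)\leq\mathcal{N}^s(X).
\end{equation}

\section{Zero-divisors cup-length}

Together with Proposition~\ref{schwarz} and~(\ref{upper}), the next result proves Theorem~\ref{main} and shows that the planners of Section~\ref{planners} are optimal. We detect a product of zero-divisors by restricting it to a product of spheres inside $X^s$, so the ring $H^*(X;R)$ need not be computed. For right-angled Artin groups, this subspace corresponds to the product of clique subgroups used in \cite{FO}.

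\begin{proposition}\label{lower}
If $R$ has characteristic zero, then $\mathcal{N}^s(X)\leq\zcl_s(H^*(X;R))$.
\end{proposition}

\begin{proof}
Let $u_{ij}\in H^{k_i}(X^s;R)$ be the pullback of a fixed generator of $H^{k_i}(S^{k_i};R)$ under $x\mapsto x_{ij}$. Every difference $u_{ij}-u_{i\ell}$ is a zero-divisor. Choose $J_1,\ldots,J_s\in\mathcal{K}$ attaining the maximum in~(\ref{byrows}), and restrict all classes to
$$
Y=\{x\in X^s\mid\supp(x_j)\subseteq J_j\text{ for all }j\}\;\cong\;\prod_{i=1}^n\,\prod_{j\in A_i}S^{k_i}.
$$
In $H^*(Y;R)$ we have $u_{ij}^2=0$ for all $i$ and $j$, and $u_{ij}=0$ for $j\notin A_i$. The square-free monomials in the $u_{ij}$ with $j\in A_i$ form an $R$-basis.

For each $i$ we give a product $w_i$ of $\nu_i$ zero-divisors. If $k_i$ is even and $A_i=[s]$, take
$$
w_i=(u_{i2}-u_{i1})^2\prod_{j=3}^s(u_{ij}-u_{i1})
=-2u_{i1}u_{i2}\prod_{j=3}^s(u_{ij}-u_{i1})
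=-2\,u_{i1}u_{i2}\cdots u_{is}.
$$
In all other cases $\nu_i=\min\{|A_i|,s-1\}$. Pick $\ell\in[s]$, outside $A_i$ if possible, and take
$$
w_i=\prod_{j\in A_i-\{\ell\}}(u_{ij}-u_{i\ell})
=\prod_{j\in A_i-\{\ell\}}u_{ij}\;+\;(\text{a multiple of }u_{i\ell}),
$$
where an empty product is $1$.

Each $w_i$ thus contains a basis monomial with coefficient $1$ or $-2$. Different $w_i$ involve disjoint sets of generators, so $w_1\cdots w_n$ contains a basis monomial with coefficient $\pm2^c$ for some $c\geq0$. This product of $\nu_1+\cdots+\nu_n=\mathcal{N}^s(X)$ zero-divisors is therefore nonzero on $Y$, and hence on $X^s$.
\end{proof}

\begin{remark}
The definition of $\zcl_s$ in \cite{GGY} also admits zero-divisors with local coefficients. Admitting them cannot decrease $\zcl_s$, and the results cited for Proposition~\ref{schwarz} hold in that generality. So Theorem~\ref{main} holds for that definition as well. For $s=1$, which we have excluded, both $\TC_1$ and $\zcl_1$ are zero.
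\end{remark}

\end{document}
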